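# A short proof of Graham's rearrangement conjecture for large subsets of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang and Wang, and Nguyen, Tran and Vu, proved that every sufficiently large set of nonzero elements of a finite abelian group has an ordering with distinct partial sums. We give a much shorter proof. Using orthogonality of characters and union bounds, we show that any large counterexample contains a counterexample that is dense in a subgroup. Dense counterexamples were excluded in 2025 by Bedert, Bucić, Kravitz, Montgomery and Müyesser, on whose work both earlier proofs also rely.

## 1. Introduction

A sequence $x_1,\dots,x_n$ in an abelian group is *valid* if its partial sums $x_1,\ x_1+x_2,\ \dots,\ x_1+\dots+x_n$ are distinct. Graham [5] conjectured that for $p$ prime every subset of $\mathbb Z_p\setminus\{0\}$ has a valid ordering. Alspach and Liversidge [1] conjectured the same for all finite abelian groups. We give a new proof of the following result.

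**Theorem 1** (Kuang–Wang [8]; Nguyen–Tran–Vu [11]). *There is an absolute constant $n_0$ such that, for every finite abelian group $G$, every $S\subseteq G\setminus\{0\}$ with $|S|\ge n_0$ has a valid ordering.*

### Previous work

Small subsets of $\mathbb Z_p$ were treated by Kravitz [7] and by Bedert and Kravitz [3]. Sets containing almost all of a group were treated by Müyesser and Pokrovskiy [10]. Their result was extended as follows.

**Theorem 2** (Bedert, Bucić, Kravitz, Montgomery and Müyesser [2, Theorem 1.4]). *There is an absolute constant $c\in(0,1)$ such that, for every finite abelian group $H$, every $A\subseteq H\setminus\{0\}$ with $|A|\ge |H|^{1-c}$ has a valid ordering.*

This left the problem open even in $\mathbb Z_p$. Pham and Sauermann [12] then covered the range $C_\alpha\le |S|\le p^{1-\alpha}$ by locally repairing a random ordering. Costa, Della Fiore, Feng and Liu [4] extended their method to certain cyclic groups of composite order.

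The two known proofs of Theorem 1 each split into four cases, according to the dissociated subsets of $S$ and its concentration on cosets.

- The proof in [8] uses Riesz products, a container theorem for cosets, anticoncentration on slices, and two local-repair arguments, one of them quoted from [4].
- The proof in [11] uses Kneser's theorem, a Fourier-moment estimate, Roos's permanent inequality, and local repair.

In their last case, both proofs adapt the absorption argument behind Theorem 2 to allow a few elements outside the subgroup. For this, [8] quotes from [2] the almost-spanning rainbow path lemma and the case $|A|\ge 3|H|/4$ of Theorem 2. The later extension to nonabelian groups [9] builds on [8] and needs further tools.

### What is new

We prove the following reduction from scratch.

**Theorem 3.** *Let $0<\delta<1$, and let $n$ be sufficiently large in terms of $\delta$. Let $G$ be a finite abelian group, and suppose that $S\subseteq G\setminus\{0\}$ has size $n$ and no valid ordering. Then some $A\subseteq S$ with $|A|\ge n/2$ has no valid ordering and lies in a subgroup of order at most $n^{1+\delta}$.*

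For $G=\mathbb Z_p$ and $\delta=\alpha$, this already gives the theorem of Pham and Sauermann.

*Proof of Theorem 1.* Apply Theorem 3 with $\delta=c$ to a large counterexample. We obtain a set $A$ with no valid ordering, inside a subgroup $H$ with $|H|^{1-c}\le n^{1-c^2}\le n/2\le |A|$. This contradicts Theorem 2. ∎

This is our only use of a result from the literature on the problem. The proof of Theorem 3 has two cases, and it simplifies the earlier arguments in three ways.

1. A single count of characters replaces the structure theory. We sum over all lengths before estimating probabilities, which makes the elements independent. Cosets and dissociated sets then need no separate treatment (Lemmas 4 and 5).
2. Local repair is replaced by one counting statement and a one-pass shuffle (Lemmas 6 and 7).
3. The elements outside the subgroup are attached to an *arbitrary* valid ordering of most of the others. No absorption argument has to be redone (Section 4).

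Several ideas are borrowed. Correcting a random ordering locally, and limiting the number of nearby obstructions by anticoncentration for nested sums, are due to Pham and Sauermann [12]. Lemma 4 is a level-set argument in the style of Halász [6], combined with the standard packing bound for the diameter of a graph. Related arguments appear in [4, 8, 11, 12]. Lemma 9 is a simple relative of the use of randomly ordered dissociated sets in [3, 8].

### Conventions

Fix $\delta$, $G$ and $S\subseteq G\setminus\{0\}$, with $n=|S|$ large in terms of $\delta$. Implied constants depend only on $\delta$. Put
$$u=\lceil n^{\delta/50}\rceil .$$
We write $\sigma(R)$ for the sum of a set $R\subseteq G$, and $[a,b]$ for the possibly empty set of integers $i$ with $a\le i\le b$. A *segment* of a sequence is a nonempty run of consecutive terms. A sequence is valid exactly when every segment that omits the first term has nonzero sum.

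## 2. The dichotomy

For a character $\chi$ of $G$, put
$$\|\chi\|=\Big(\sum_{s\in S}|1-\chi(s)|^2\Big)^{1/2},\qquad\text{and let}\qquad \Gamma=\{\chi:\|\chi\|\le u^2\}.$$
We have $\|\chi^{-1}\|=\|\chi\|$. Also $\|\chi\chi'\|\le\|\chi\|+\|\chi'\|$, because $|1-\zeta\zeta'|\le|1-\zeta|+|1-\zeta'|$ whenever $|\zeta|=|\zeta'|=1$.

**Lemma 4.** *If $|\Gamma|>|G|/(un)$, then there is a subgroup $Q$ with $|Q|\le un$ and $|S\setminus Q|\le72u^6$.*

*Proof.* Let $\Lambda$ be the group generated by $\Gamma$. We claim that every element of $\Lambda$ is a product of at most $12u$ elements of $\Gamma$.

If not, take a shortest expression $\gamma_1\gamma_2\cdots$ for an element that needs more factors. The $4u$ sets
$$\gamma_1\cdots\gamma_{3j}\,\Gamma\qquad(0\le j<4u)$$
are disjoint, since an intersection would let us replace three or more consecutive factors by two. Every $\chi$ in their union has $\|\chi\|\le12u^3\le\sqrt n$, and so $\operatorname{Re}\sum_{s\in S}\chi(s)=n-\|\chi\|^2/2\ge n/2$. Parseval's identity gives
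$$n|G|=\sum_\chi\Big|\sum_{s\in S}\chi(s)\Big|^2\ge4u|\Gamma|\cdot\frac{n^2}{4}>n|G|.$$
This contradiction proves the claim.

Let $Q=\{g\in G:\chi(g)=1\text{ for all }\chi\in\Lambda\}$. Then $|Q|=|G|/|\Lambda|\le un$. For $s\notin Q$, the average of $\chi(s)$ over $\chi\in\Lambda$ is zero. Hence
$$2|S\setminus Q|=\frac1{|\Lambda|}\sum_{\chi\in\Lambda}\|\chi\|^2\le(12u^3)^2. \qquad ∎$$

## 3. When $\Gamma$ is small

Throughout this section we assume that $|\Gamma|\le|G|/(un)$, and we construct a valid ordering of $S$. Put $\ell=\lceil n/u\rceil$, and fix the constants
$$D=\lceil150/\delta\rceil,\qquad K=(D+1)2^D,\qquad L=2K+2,\qquad w=4L .$$
Note that $u^D\ge n^3$.

### 3.1 Random partitions

**Lemma 5.** *Let $X\subseteq S$ have size $N=n-w$, and let $z_1,\dots,z_D\in G$. For a vector $k=(k_0,\dots,k_D)$ of nonnegative integers with sum $N$, let $p(k)$ be the probability that a uniformly random partition $X=R_0\cup\dots\cup R_D$ with $|R_i|=k_i$ satisfies $\sigma(R_i)=z_i$ for $1\le i\le D$. Then*
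$$\sum_{k:\ k_0,\dots,k_D\ge\ell}p(k)=O(u^{-D}).$$

*Proof.* Place the elements of $X$, together with $D$ markers, independently and uniformly in the real unit interval. The markers cut the interval into pieces of lengths $t_0,\dots,t_D$, and cut $X$ into parts $R_0,\dots,R_D$.

All orders of the $N+D$ objects are equally likely. So the vector of part sizes is uniform over its $\binom{N+D}{D}$ possible values, and given the sizes, the partition is uniform. The sum in the lemma therefore equals $\binom{N+D}{D}\,\mathbb P(\mathcal E)$, where $\mathcal E$ is the event that all parts have size at least $\ell$ and $\sigma(R_i)=z_i$ for $1\le i\le D$.

It suffices to show that $\mathbb P(\mathcal E\mid t)=O((un)^{-D})$ for every $t=(t_0,\dots,t_D)$. Given $t$, the elements choose their parts independently, and each chooses $R_i$ with probability $t_i$.

If some $t_i<1/(6u)$, then
$$\mathbb P(\mathcal E\mid t)\le\mathbb P(|R_i|\ge\ell\mid t)\le\binom N\ell t_i^\ell\le(eut_i)^\ell\le2^{-\ell},$$
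which is small enough.

Suppose instead that all $t_i\ge1/(6u)$. For complex numbers $\zeta_0=1,\zeta_1,\dots,\zeta_D$ of modulus one,
$$\Big|\sum_{i=0}^Dt_i\zeta_i\Big|^2=1-\sum_{i<j}t_it_j|\zeta_i-\zeta_j|^2\le\exp\Big(-\frac1{36u^2}\sum_{i=1}^D|1-\zeta_i|^2\Big).$$
Fourier inversion on $G^D$ and independence now give
$$
\begin{aligned}
\mathbb P(\mathcal E\mid t)&\le\frac1{|G|^D}\sum_{\chi_1,\dots,\chi_D}\ \prod_{s\in X}\Big|t_0+\sum_{i=1}^Dt_i\chi_i(s)\Big|\\
&\le\bigg(\frac1{|G|}\sum_\chi\exp\Big(-\frac1{72u^2}\sum_{s\in X}|1-\chi(s)|^2\Big)\bigg)^{D}.
\end{aligned}
$$
For $\chi\notin\Gamma$, the innermost sum is at least $u^4-4w\ge u^4/2$. Hence the expression in large brackets is at most $|\Gamma|/|G|+e^{-u^2/144}\le2/(un)$. ∎

### 3.2 Few near-intervals have sum zero

We shall take a random ordering and move each term a bounded distance. A segment of the new ordering then comes from a set of old positions that is an interval except near its two ends.

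For $b\in[1,n]$, let $\mathcal I_b$ be the family of nonempty sets $I$ with
$$[\min I+w,\ b-w]\subseteq I\subseteq[1,b].$$
Put $F=[b-w+1,b]$. A set $I\in\mathcal I_b$ is determined by its minimum $m$ and its two *fringes*, $(I-m)\cap[0,w-1]$ and $I\cap F$. There are $O(1)$ possible pairs of fringes.

Given an ordering $x_1,\dots,x_n$ of $S$, write $x_I=\sum_{i\in I}x_i$, and call $I$ *zero-sum* if $x_I=0$.

**Lemma 6.** *There is an ordering of $S$ such that, for every $b$, at most $K$ members of $\mathcal I_b$ are zero-sum.*

*Proof.* Order $S$ uniformly at random and fix $b$. It suffices to show that the conclusion fails for this $b$ with probability $O(nu^{-D})$, since $n\cdot nu^{-D}\le1/n$.

Suppose that $K+1$ members of $\mathcal I_b$ are zero-sum. Number them $0,\dots,K$ in nonincreasing order of their minima, and consider those numbered $0,\,2^D,\,2\cdot2^D,\dots,(D+1)2^D$. If two consecutive sets in this sublist have minima at most $2\ell$ apart, then (A) below holds. Otherwise, discarding the first set of the sublist gives (B).

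- **(A)** There are $2^D$ zero-sum members of $\mathcal I_b$ whose minima are within $2\ell$ of each other.
- **(B)** There are zero-sum sets $I_0,\dots,I_D\in\mathcal I_b$ whose minima satisfy $m_0<b-2\ell$ and $m_i<m_{i-1}-2\ell$ for $1\le i\le D$.

*The probability of* (A). Starting with the $2^D$ sets, do the following for $i=1,\dots,D$. Choose an index $j_i$ that belongs to some but not all of the remaining sets. It splits them into two classes. Keep a class containing at least half of them, and let $I_i$ be a set from the other class. Finally, let $I_0$ be a set that survives all $D$ steps. The symmetric differences $\Delta_i=I_i\triangle I_0$ then satisfy
$$j_i\in\Delta_i\setminus(\Delta_{i+1}\cup\dots\cup\Delta_D)\qquad(1\le i\le D).\tag{1}$$

There are $O(n\ell^D)$ tuples $(I_0,\dots,I_D)$ of members of $\mathcal I_b$ with minima within $2\ell$ of each other. Fix one for which indices $j_i$ as in (1) exist. Reveal the terms indexed by $\Delta_D$, then the new terms indexed by $\Delta_{D-1}$, and so on. Within $\Delta_i$, reveal $x_{j_i}$ last.

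Since $|\Delta_i|\le2\ell+2w$, fewer than $n/2$ terms are ever revealed. When we reach $x_{j_i}$, at most one value satisfies $x_{I_i}=x_{I_0}$. So all $D$ of these equations hold with probability at most $(2/n)^D$. Thus (A) has probability $O(n(\ell/n)^D)=O(nu^{-D})$.

*The probability of* (B). The spacing of the minima gives $I_0\setminus F\subseteq\dots\subseteq I_D\setminus F$. Put
$$U_i=I_i\setminus(I_{i-1}\cup F)\quad(1\le i\le D),\qquad U_0=[1,n]\setminus(F\cup U_1\cup\dots\cup U_D).$$
These sets partition $[1,n]\setminus F$. Each has size at least $\ell$, because $U_0\supseteq[m_0+w,b-w]$ and $U_i\supseteq[m_i+w,m_{i-1}-1]$. If all the $I_i$ are zero-sum, then
$$x_{U_i}=x_{I_{i-1}\cap F}-x_{I_i\cap F}\qquad(1\le i\le D).\tag{2}$$

Fix $m_0$ and the fringes of all the $I_i$, which can be done in $O(n)$ ways. Condition on the $w$ terms indexed by $F$. The right-hand sides of (2) are now fixed elements $z_i$, which do not depend on $m_1,\dots,m_D$.

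Moreover, $|U_i|$ equals $m_{i-1}-m_i$ plus a number determined by the fringes. So different choices of $(m_1,\dots,m_D)$ give different vectors $(|U_0|,\dots,|U_D|)$. Apply Lemma 5, with $X$ the set of unrevealed elements. It shows that the conditional probabilities of (2), summed over all these choices, total $O(u^{-D})$. Thus (B) also has probability $O(nu^{-D})$. ∎

### 3.3 The shuffle

**Lemma 7.** *If $|\Gamma|\le|G|/(un)$, then $S$ has a valid ordering.*

*Proof.* Fix an ordering $x_1,\dots,x_n$ as in Lemma 6. Split $[1,n]$ into consecutive blocks $W_1,W_2,\dots$, each of size between $L$ and $2L$. We arrange the indices into a new list, using one round for each block.

In round $j$, the *pool* $P$ consists of $W_j$ and, if $j>1$, one index held over from the previous round. We order $P$, append all but its last index to the list, and hold the last index over. We claim that the order can be chosen so that

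1. the index held over lies in $W_j$, and
2. no zero-sum segment of the list ends at an index appended in round $j$.

Suppose that this was achieved in all earlier rounds, and put $b=\max W_j$.

We first check that the index set $I$ of any segment ending in round $j$ belongs to $\mathcal I_b$. Certainly $I\subseteq[1,b]$. Let $i\in[\min I+w,b-w]$, say $i\in W_h$. Two consecutive blocks contain at most $w$ indices, so $\min I$ lies in a block numbered at most $h-2$, and $h\le j-2$. By condition 1, the index $\min I$ was appended by round $h-1$, while $i$ was appended in round $h$ or $h+1$, before round $j$. So $i$ lies between two members of the segment, and $i\in I$.

Now order $P$ uniformly at random, and put $M=|P|\ge L$. Condition 1 fails with probability at most $1/M$.

Fix one of the at most $K$ zero-sum sets $I\in\mathcal I_b$, and let $k=|I\cap P|$. For $I$ to become a segment ending in this round, we need $1\le k\le M-1$, and $I\cap P$ must occupy consecutive places among the first $M-1$.

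- If $2\le k\le M-1$, this has probability $(M-k)/\binom Mk\le2/M$.
- If $k=1$, then $I$ contains an index appended earlier, because $0\notin S$ forces $|I|\ge2$. The element of $I\cap P$ must then come first, which has probability $1/M$.

The total probability of failure is at most $(2K+1)/M<1$, which proves the claim.

After the final round, append the index held over. In the resulting ordering of $S$, every segment that omits the last term has nonzero sum. The reverse of this ordering is therefore valid. ∎

## 4. When $S$ is almost contained in a subgroup

Suppose that few elements of $S$ lie outside a subgroup $Q$. We arrange these elements into a walk in $G/Q$ that visits some coset exactly once. Almost all of $S\cap Q$ is used during that visit. A small reserved subset of $S\cap Q$ prevents collisions in the other cosets.

Say that a sequence *avoids* $Q$ if none of its nonempty partial sums lies in $Q$.

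**Lemma 8.** *Let $Q\le G$, and let $E\subseteq G\setminus Q$ be nonempty. Then either $Q\cup E$ lies in a subgroup of order at most $|E||Q|$, or $E$ can be split into two sequences $e_1,\dots,e_p$ and $f_1,\dots,f_q$ that both avoid $Q$, where $p\ge1$ and $q\ge0$.*

*Proof.* Let $e_1,\dots,e_p$ be a longest sequence of distinct elements of $E$ that avoids $Q$. Let $f_1,\dots,f_q$ be the other elements of $E$. None of them can be appended, so they all lie in $f+Q$, where $f=-(e_1+\dots+e_p)$. Let $d$ be the order of $f+Q$ in $G/Q$. If $q<d$, then $f_1,\dots,f_q$ avoids $Q$ and we are done.

If $q\ge d$, then $H=Q+\langle f\rangle$ has order $d|Q|\le|E||Q|$. Suppose that $E\not\subseteq H$. Then some partial sum $e_1+\dots+e_i$ lies outside $H$. Insert $f_1,\dots,f_d$ directly after $e_i$. The new partial sums lie outside $H$, and the later ones are unchanged modulo $Q$. This gives a longer sequence that avoids $Q$, a contradiction. ∎

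**Lemma 9.** *There is an absolute constant $C$ with the following property. Let $y_1,\dots,y_h$ be nonzero elements of $G$, where $h\ge1$. Let $B\subseteq G\setminus\{0\}$ have size $r\ge Ch$, and suppose that its subsets of size at most three have distinct sums. Then $B$ has an ordering $b_1,\dots,b_r$ for which the sequence*
$$b_1,\,y_1,\,b_2,\,y_2,\,\dots,\,b_h,\,y_h,\,b_{h+1},\,b_{h+2},\,\dots,\,b_r$$
*is valid.*

*Proof.* For $1\le k<r$, a uniformly random $k$-subset of $B$ has any given sum with probability $O(r^{-\min(k,\,r-k,\,3)})$. Indeed, by taking complements we may assume that $k\le r/2$. Reveal all but $\min(k,3)$ of its elements. The rest form a uniformly random subset of that size among at least $r/2$ elements, and at most one such subset gives the required sum.

Order $B$ uniformly at random. Single terms are nonzero, so consider the segments of length at least two that omit $b_1$. Each contains $k$ of the terms $b_i$, for some $1\le k\le r-1$. There are at most $3h$ such segments with $k=1$, and at most $4(r-k)$ for each $k\ge2$. The expected number with sum zero is therefore
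$$O\Big(\frac hr+\sum_{k=2}^{r-1}(r-k)\,r^{-\min(k,\,r-k,\,3)}\Big)=O\Big(\frac hr\Big),$$
with absolute implied constants. This is less than $1$ when $C$ is large. ∎

### Proof of Theorem 3

Suppose that $S$ has no valid ordering. By Lemma 7, $|\Gamma|>|G|/(un)$. By Lemma 4, there is a subgroup $Q$ with $|Q|\le un$ such that $E=S\setminus Q$ has size at most $72u^6=o(n^{1/6})$.

If $S$ lies in a subgroup of order at most $72u^7n\le n^{1+\delta}$, take $A=S$. Otherwise $E$ is nonempty, and Lemma 8 splits it into sequences $e_1,\dots,e_p$ and $f_1,\dots,f_q$ that avoid $Q$, with $p\ge1$. If $q=0$, omit all terms $f_i$ below.

Choose greedily a set $B\subseteq S\cap Q$ of size $r=\lfloor n^{1/6}\rfloor$ whose subsets of size at most three have distinct sums. This is possible because each new element only has to differ from the $O(r^5)=o(n)$ values $\sigma(U)-\sigma(V)$, where $U$ and $V$ are sets of earlier elements with $|U|\le3$ and $|V|\le2$.

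Put $A=(S\cap Q)\setminus B$. Then $|A|\ge n/2$, and $A$ lies in $Q$, which has order at most $n^{1+\delta}$. It remains to show that $A$ has no valid ordering. Suppose that $a_1,\dots,a_m$ is one.

Since $a_2\ne0$, we can choose $j\in\{2,3\}$ so that
$$y=f_1+a_j+a_{j+1}+\dots+a_m+e_1\ne0 .$$
Apply Lemma 9 to $B$ and the sequence
$$f_q,\dots,f_2,\ \ y,\ \ e_2,\dots,e_p,\ \ a_1,\dots,a_{j-1},$$
which has at most $|E|+2=o(r)$ terms, all nonzero. Call the resulting valid sequence $T$. In $T$, replace the term $y$ by the run $f_1,a_j,\dots,a_m,e_1$. This gives an ordering of $S$, and we show that it is valid.

Let $v$ be the partial sum that ends just before $a_j$. Call the partial sums
$$v,\quad v+a_j,\quad\dots,\quad v+a_j+\dots+a_m$$
*central*. They lie in $v+Q$. They are distinct because $a_1,\dots,a_m$ is valid and $j\ge2$.

All elements of $A\cup B$ lie in $Q$. So every later partial sum is congruent modulo $Q$ to $v+(e_1+\dots+e_i)$ for some $i\ge1$. Likewise, every earlier one is congruent to $v-(f_1+\dots+f_i)$ for some $i\ge1$. (If $q=0$, then $v=b_1$ and there is no earlier partial sum.) Since both sequences avoid $Q$, no noncentral partial sum lies in $v+Q$.

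Finally, the noncentral partial sums are distinct from one another, because they are partial sums of $T$ at different positions. So $S$ has a valid ordering, a contradiction. ∎
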